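\documentclass[letterpaper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{observation}{Observation}[section]
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Tight Bounds for Group Evacuation from a Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$ agents of maximum speed $1$ that start at the center of a unit disk and must all reach an exit hidden on its boundary. They communicate either \emph{face-to-face} or \emph{wirelessly}. Czyzowicz, G\k{a}sieniec, Gorry, Kranakis, Martin and Paj\k{a}k posed this problem in 2014 and solved it for two wireless agents. To our knowledge, the optimal evacuation time has not been determined for any $k\ge3$, in either model.

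We prove that the optimal face-to-face time is \emph{exactly} $3+2\pi/k$ for every $k\ge7$. For three wireless agents we show that it is exactly $4\pi/9+(5+2\sqrt3)/3\approx4.21763$. We also find the exact wireless optimum for four and six agents, and show that for large $k$ it is $3+\pi/k+(\pi/k)^{3/2}+O(k^{-8/5})$. Finally, we show that the known bound $2+4(\sqrt2-1)\pi/n$ for evacuating one distinguished agent with $n$ helpers is optimal up to $o(1/n)$. The lower bounds adapt a method based on knowledge sets that was developed for senders and receivers on a line.
\end{abstract}

\section{Introduction}

In an evacuation problem a group of mobile agents looks for a hidden exit, and the cost is the time at which the last agent arrives there. Spreading out shortens the search, but it also leaves some agent far from the exit once the exit is found. The unit disk is a standard setting for studying this tradeoff. The paper that introduced disk evacuation~\cite{disk} gave algorithms and lower bounds for two agents, for three agents and for large groups, and it left a gap for every group of more than two.

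The present work closes several of these gaps with an idea that Czyzowicz et al.~\cite{line} used on the infinite line. They attach to each agent a \emph{knowledge set}, consisting of the locations it has visited or could have been told about. An agent must stay within reach of every location outside this set. At the same time, the speed limit confines the set to a region determined by the agent's current position. Playing these two facts against each other gives a lower bound.

On the disk this idea yields information that is missed by counting the total length explored. In the face-to-face model, an agent that is to search late must hear about the opposite side of the disk early, and this costs more search time than it gains. In the wireless model, an agent that is still searching has done all its earlier work close to the unexplored region, and in a small group there is room for only two such agents.

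\subsection{Model and preliminaries}

The $k$ agents are labelled and deterministic, start at the origin at time $0$, and move at speed at most $1$. The exit is a point of the unit circle $C$ and is detected by visiting it. In the face-to-face (F2F) model only co-located agents can communicate. In the wireless model messages reach everyone instantly. The \emph{evacuation time} of an algorithm is the supremum, over all exits, of the time by which all agents have reached the exit. We write $T_F(k)$ and $T_W(k)$ for its infimum over F2F and wireless algorithms respectively. In \emph{priority evacuation} there are $n+1$ wireless agents and only one designated agent, the queen, has to reach the exit. The optimal time is denoted by $T_P(n)$.

The \emph{search trajectory} $X_i(t)$ is the position of agent $i$ at time $t$ in the execution with no exit. (An agent whose observations rule out every exit may simply stop.) For $p\in C$, let $t(p)\ge1$ be the first time a search trajectory visits $p$. An agent that is at $p$ at time $t(p)$ \emph{discovers} $p$.

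We write $e(\theta)=(\cos\theta,\sin\theta)$, and use $\norm{\cdot}$ for the Euclidean norm and $|S|$ for the measure of $S\subseteq C$. \emph{Angular} distances are measured along $C$. A chord of length $s$ spans the angle
\[
\psi(s)=2\arcsin(s/2),
\]
which is a convex function with $s\le\psi(s)\le2s$ on $[0,2]$. We will often need the constant
\[
\Gamma=4\pi/3+2\sqrt3-4=3.65289\ldots
\]

\subsection{Related work}

Search on a line goes back to Bellman~\cite{bellman} and Beck~\cite{beck}, and evacuation of a group from a line was studied in~\cite{chrobak}. Knowledge sets were used in~\cite{line} to show that one sender and one receiver on a line need competitive ratio $3+2\sqrt2$. That paper does not consider the disk. A survey of the area is given in~\cite{survey}.

The work closest to ours is~\cite{disk}. It shows that $T_W(2)=1+2\pi/3+\sqrt3$, and it proves the bounds on $T_F$ and $T_W$ in the middle column of Table~\ref{tab}. In particular, its algorithm for three wireless agents takes time $4\pi/9+(5+2\sqrt3)/3+1/600$. Two arguments of that paper reappear below: the unexplored set must have small diameter, and an F2F agent on the circle before time $3$ cannot have heard about its antipode. We know of no later improvement of these bounds for $k\ge3$.

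Later research has concentrated on two agents and on variants of the model. For two F2F agents, the papers~\cite{f2f,brandt,disser} give the bounds $5.255\le T_F(2)\le5.6234$. A sender and a receiver on the disk are studied in~\cite{asym}, and a different detection rule in~\cite{segment}. Priority evacuation with many helpers was studied in~\cite{priority}, which is the source of the bounds on $T_P(n)$ in the table. Better lower bounds for few helpers appear in~\cite{polygons,weighted}.

\subsection{Results}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
 & Previous bounds & This paper\\ \hline
$T_F(k)$ & $[\,3+\frac{2\pi}k-O(k^{-2}),\ 3+\frac{2\pi}k\,]$ & $3+\frac{2\pi}k$ for all $k\ge7$\\
$T_W(3)$ & $[\,4.159,\ 4.2193\,]$ & $3+\Gamma/3\approx4.21763$\\
$T_W(4),\ T_W(6)$ & & $3+\Gamma/4\approx3.91322,\quad 3+\Gamma/6\approx3.60882$\\
$T_W(5)$ & & $[\,3.7305,\ 3.7314\,]$\\
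$T_W(k)$ & $[\,3+\frac\pi k,\ 3+\frac\pi k+O(k^{-4/3})\,]$ & $3+\frac\pi k+(\frac\pi k)^{3/2}+O(k^{-8/5})$\\
$T_P(n)$ & $[\,2+\frac{\pi+o(1)}n,\ 2+\frac{4(\sqrt2-1)\pi}n\,]$ & $2+\frac{4(\sqrt2-1)\pi+o(1)}n$
\end{tabular}
\caption{Optimal evacuation times from the unit disk.}\label{tab}
\end{table}

Table~\ref{tab} lists our results. In Section~\ref{sec:ub} we recall the F2F algorithm of~\cite{disk} and give wireless algorithms for small and for large groups (Theorems~\ref{thm:small-ub} and~\ref{thm:large-ub}). In Section~\ref{sec:lb} we prove the lower bounds (Theorems~\ref{thm:f2f-lb}, \ref{thm:small-lb}, \ref{thm:large-lb} and~\ref{thm:queen}). These hold for arbitrary trajectories, including those that leave the disk. Section~\ref{sec:concl} describes the cases that we do not settle.

\section{Evacuation Algorithms and their Evacuation Times}\label{sec:ub}

We treat F2F agents first, then small wireless groups, and then large ones.

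\subsection{Face-to-face agents}

\begin{theorem}[\cite{disk}]\label{thm:f2f-ub}
For every $k$ we have $T_F(k)\le3+2\pi/k$.
\end{theorem}
\begin{proof}
Each agent sweeps its own arc of length $2\pi/k$. All agents meet at the center at time $2+2\pi/k$ and walk to the exit together.
\end{proof}

\subsection{Few wireless agents}

\begin{theorem}\label{thm:small-ub}
For $k\in\{3,4,6\}$ we have $T_W(k)\le3+\Gamma/k$. Moreover, $T_W(5)\le3+\Gamma/5+0.0008$.
\end{theorem}

In our wireless algorithms every agent walks straight to the exit once it is announced. Given a target time $T=3+c$, we describe trajectories in terms of the \emph{remaining time} $\rho=T-t$. It suffices to check that every agent is within distance $\rho$ of each point at the moment that point is discovered. Our agents stay in the disk, so this is automatic when $\rho\ge2$.

\emph{High level idea.} Two \emph{leaders} extend the two ends of the explored arc until they meet. The other agents, the \emph{followers}, sweep the middle of this arc and stop when $\rho=2$. For $k=3$ this is the search pattern of~\cite{disk}, except that our follower searches until the last possible moment. It then has no time to spare, and we need a route across the disk that keeps the whole unexplored arc within its reach.

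\begin{lemma}\label{lm:retreat}
Let $0.6\le\alpha\le\pi$. An agent located at $e(\pi\pm\alpha)$ when $\rho=2$ can move so that, for every $\rho\in[0.68,2]$, it is within distance $\rho$ of all points $e(\theta)$ with $|\theta|\le\rho-0.68$.
\end{lemma}
\begin{proof}
We first construct a trajectory $P$ that starts at $-e(\alpha_0)$, where $\alpha_0=\arcsin0.56<0.6$. For $\rho\in[1.1,2]$ let $P=-(\rho-1)e(\alpha_0)$. This point is within distance $\rho$ of all of $C$. For $\phi=\rho-0.68\in[0,0.42]$ let
\[
P=(x,y)=(x_0-\mu\phi,\,-\lambda\phi),\qquad \lambda=\tfrac2{15},\quad\mu=0.991,\quad x_0=0.42\mu-0.1\cos\alpha_0 .
\]
The two pieces agree at $\rho=1.1$, and the speed is admissible because $\lambda^2+\mu^2<1$. Note that $1/3<x_0<0.3334$.

On the second piece $P$ has polar angle $-\chi$ with $0\le\chi\le\pi-\alpha_0$. Hence $\chi+\phi<\pi$, and the farthest point of the arc is $e(\phi)$. We have
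\[
\rho^2-\norm{P-e(\phi)}^2=\rho^2-\big[(1-x)^2+y^2\big]-\big[2x(1-\cos\phi)+2\lambda\phi\sin\phi\big].
\]
The first bracket is at most $\frac49+\frac43\mu\phi+\phi^2$. Since $\phi\sin\phi\le2(1-\cos\phi)\le\phi^2$ and $x+2\lambda>0$, the second is at most $(x+2\lambda)\phi^2$. Therefore
\begin{align*}
\rho^2-\norm{P-e(\phi)}^2&\ge0.0179+0.0386\,\phi-0.6001\,\phi^2+0.991\,\phi^3\\
&\ge0.991\,(\phi-0.369)^2(\phi+0.132)\ \ge\ 0,
\end{align*}
where the second inequality holds coefficient by coefficient.

For the given $\alpha$, keep the radius of $P$ and multiply its polar angle $-\chi$ by $(\pi-\alpha)/(\pi-\alpha_0)\le1$ throughout. This increases neither the speed nor the largest distance to the arc, and the new trajectory starts at $e(\pi+\alpha)$. Its mirror image starts at $e(\pi-\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small-ub}]
Let $k\in\{3,4,6\}$, $c=\Gamma/k$ and $b=\sqrt3-\pi/3=0.6848\ldots$ All agents reach the circle at time $1$, when $\rho=2+c$. The leaders are at $e(\pm(\rho-b))$ from then until they meet at $\rho=b$. The arc that they omit is centered at $e(\pi)$ and has length
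\[
2\pi-2(2+c-b)=\Gamma-2c=(k-2)c .
\]
Cut it into $k-2$ equal pieces. Each follower sweeps one piece, ending when $\rho=2$ at an endpoint farthest from $e(\pi)$. This endpoint is $e(\pi\pm\alpha)$, with $\alpha=c/2$ if $k=3$ and $\alpha\ge c$ otherwise. In all cases $\alpha\ge\Gamma/6>0.6$, so the follower can continue as in Lemma~\ref{lm:retreat}.

A point discovered when $\rho<2$ lies on the arc $|\theta|\le\rho-b$. The followers are within reach of it because $b>0.68$. The leaders are within reach because the arc has diameter $2\sin(\rho-b)\le\rho$. Here we use that $b$ is the maximum of $2\sin\phi-\phi$ over $\phi\ge0$.

For $k=5$ take $c=(\Gamma+0.004)/5$ and cut the omitted arc into pieces of lengths $c$, $c-0.004$ and $c$. Only the middle follower needs a new trajectory. After its sweep it walks to the center, arriving when $\rho=1.004$, and on the way it is within distance $\rho$ of all of $C$. It then moves along the positive $x$-axis at unit speed. With $\phi=\rho-b$, its coordinate is $x=1.004-\rho\le0.32-\phi$. Its squared distance to any point of the arc is at most $(\rho-0.004)^2+x\phi^2$. This is less than $\rho^2$, since
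\[
x\phi^2\le\tfrac4{27}(0.32)^3<0.005<\rho^2-(\rho-0.004)^2 .\qedhere
\]
\end{proof}

\subsection{Many wireless agents}

\begin{theorem}\label{thm:large-ub}
As $c\to0$, a group of $\pi/c+\pi/\sqrt c+O(\log(1/c))$ wireless agents can evacuate in time $3+c$.
\end{theorem}

\emph{High level idea.} One half of the circle is searched by time $1+c$. After that we shrink the unexplored arc just fast enough to keep its chord at most $\rho$. As in the priority algorithm of~\cite{priority}, an agent leaves the search when an end of this arc overtakes it. In our problem that agent must also remain able to evacuate.

\begin{proof}
Define
\[
d(\theta)=c+\min\{2-2\sin\theta,\ 1/2\},\qquad0\le\theta\le\pi/2 .
\]
This function is non-increasing. We assign $\lceil\pi/c\rceil$ agents to the left half of the circle. They sweep it by time $1+c$ and then walk to the center.

For the first quadrant let $\theta_0=\pi/2$ and $\theta_{j+1}=\max\{0,\theta_j-d(\theta_j)\}$, until $0$ is reached. Starting at time $1$, agent $j$ sweeps from $e(\theta_j)$ to $e(\theta_{j+1})$. It waits there until time $1+d(\theta_{j+1})$, and then moves vertically downwards at unit speed. The fourth quadrant is treated symmetrically. Each point $e(\pm\theta)$ of the right half is visited by time $1+d(\theta)$, and no agent is located there afterwards. In particular, the search is complete when $\rho=3/2$.

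Fix $\rho\in[3/2,2)$, and define $\phi\in(0,\pi/2)$ by $2\sin\phi=\rho$. Any point discovered at this moment lies on the arc $|\theta|\le\phi$, whose diameter is $\rho$. So does every agent that is still on the circle. The agents of the left half are within $\rho-1$ of the center, and hence within $\rho$ of the arc.

It remains to consider an agent that left $e(\beta)$, in the first quadrant, a time $\tau\in(0,1/2]$ ago. Then $2\sin\beta=\rho+\tau$. The agent is at $(\cos\beta,\sin\beta-\tau)$, still in the first quadrant, so the farthest point of the arc is $e(-\phi)$. The squared distance to it is
\[
(\rho-\tau/2)^2+(\cos\phi-\cos\beta)^2\le(\rho-\tau/2)^2+\sin^2\beta-\sin^2\phi=\rho^2-\tfrac12\tau(\rho-\tau)\le\rho^2 .
\]

We now count the agents. Write $d_j=d(\theta_j)$. For every agent $j$ of the first quadrant but the last,
\[
1=\frac{d_j}{d_{j+1}}+\Big(1-\frac{d_j}{d_{j+1}}\Big)\le\int_{\theta_{j+1}}^{\theta_j}\frac{\mathrm d\theta}{d(\theta)}+\log\frac{d_{j+1}}{d_j}.
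\]
The logarithms sum to $O(\log(1/c))$. Over both quadrants, the integrals sum to at most
\[
2\int_0^\pi\frac{\mathrm du}{c+2-2\cos u}+O(1)=\frac{2\pi}{\sqrt{c^2+4c}}+O(1)\le\frac\pi{\sqrt c}+O(1).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lb}

This section establishes the lower bounds in the following theorem.

\begin{theorem}\label{thm:main}
The optimal evacuation times satisfy:
\begin{enumerate}
\item $T_F(k)=3+2\pi/k$ for all $k\ge7$;
\item $T_W(k)\ge3+\Gamma/k$ for $3\le k\le6$, with equality for $k\in\{3,4,6\}$;
\item $T_W(k)=3+\pi/k+(\pi/k)^{3/2}+O(k^{-8/5})$;
\item $\lim_{n\to\infty}n\,(T_P(n)-2)=4(\sqrt2-1)\pi$.
\end{enumerate}
\end{theorem}

We begin by adapting the knowledge sets of~\cite{line}. We phrase the definition so that it also covers what an agent can infer from the absence of another agent.

\begin{definition}
The \emph{knowledge set} $K_i(t)$ consists of those $p\in C$ for which the observations of agent $i$ up to time $t$ differ between the execution with exit $p$ and the execution with no exit.
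\end{definition}

The next lemma is the planar form of two lemmas of~\cite{line}: their general lower bound in terms of knowledge sets, and their bound on the knowledge of an agent that receives only face-to-face.

\begin{lemma}\label{lm:know}
Consider an algorithm with evacuation time at most $T$, an agent $i$ that is required to evacuate, and a point $p\in C$. In every model,
\begin{equation}\label{eq:reach}
\norm{X_i(t)-p}\le T-t\qquad\text{for all }t\le t(p).
\end{equation}
In the F2F model, moreover,
\begin{equation}\label{eq:cone}
\norm{X_i(t)-p}\le\max\{T-t,\ t-t(p)\}\qquad\text{for all }t.
\end{equation}
\end{lemma}
\begin{proof}
Place the exit at $p$. If $t\le t(p)$ or $p\notin K_i(t)$, then at time $t$ agent $i$ is at $X_i(t)$ and has not been at $p$ earlier. Hence $t+\norm{X_i(t)-p}\le T$. This proves~\eqref{eq:reach}. For~\eqref{eq:cone} it suffices to show that in the F2F model
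\[
p\in K_i(t)\quad\Longrightarrow\quad\norm{X_i(t)-p}\le t-t(p).
\]
Let $\tau_i=\inf\{t:p\in K_i(t)\}\ge t(p)$. By the speed limit we only need the inequality at $t=\tau_i$, when this is finite.

Suppose that it fails for some agent, and take such an agent $i$ with $\tau=\tau_i$ smallest. Let $x=X_i(\tau)$, so that $\norm{x-p}>\tau-t(p)\ge0$. An agent $j$ with $\tau_j<\tau$ satisfies the inequality at time $\tau_j$. In both executions it is therefore within $\tau-t(p)$ of $p$ at time $\tau$, and so it is not at $x$. Thus the same agents, with the same past observations, are at $x$ at time $\tau$ in both executions. For a short while they can neither meet any other agent nor reach $p$. Their observations therefore agree beyond time $\tau$, contradicting the definition of $\tau_i$.
\end{proof}

For $s\ge0$, let $D_i(s)$ be the set of points that agent $i$ discovers by time $1+s$, and let
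\[
U(s)=\{p\in C:\ t(p)\ge1+s\}.
\]
Suppose that all agents must evacuate. Given two points $p,q\in C$, apply~\eqref{eq:reach} to the agent that discovers the earlier one. This gives
\begin{equation}\label{eq:pair}
\norm{p-q}\le T-\min\{t(p),t(q)\}.
\end{equation}
The speed limit also confines what an agent learns directly.

\begin{observation}\label{obs:direct}
We have $|D_i(s)|\le s$. A subset of $C$ of Euclidean diameter at most $s<\sqrt3$ lies in an arc of length $\psi(s)$. In particular, $D_i(s)$ lies in such an arc.
\end{observation}
\begin{proof}
The set $D_i(s)$ lies on a path of length at most $s$, which bounds its measure and its diameter. For the second claim, measure angles from one point of the set. Two of these angles differ by some $u\le2\psi(s)$. Since $\psi(s)<2\pi/3$, we have $2\pi-u>\psi(s)$, and so $u\le\psi(s)$.
\end{proof}

\subsection{Face-to-face agents}

An algorithm that beats $3+2\pi/k$ must leave part of the circle for a second round of search. An agent that takes part in this round is away from the center at time $T-1$, so by then it must know about the opposite side. We show that this shortens the first round of two agents by more than the second round can make up.

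\begin{theorem}\label{thm:f2f-lb}
For $k\ge7$ we have $T_F(k)\ge3+2\pi/k$.
\end{theorem}
\begin{proof}
Suppose that some algorithm has evacuation time at most $T=3+c$, where $0<c<2\pi/k$. Put $w=0.931$. Since $c<2\pi/7<1$ and $\psi(2\pi/7)=0.9308\ldots$, we have
\begin{equation}\label{eq:num}
\psi(c)<w<\pi/3,\qquad\psi(s)\le1.04\,s\ \text{ for }0\le s\le c,\qquad2\cos w\cos(w/2)>1.06 .
\end{equation}

No agent is on $C$ at a time $t\in(1+c,3)$. Indeed, both $T-t$ and $t-1$ are then less than $2$, so the agent's antipode would violate~\eqref{eq:cone}. Consequently every point of $G=\{p:t(p)>1+c\}$ has $t(p)\ge3$. Also $|G|\ge2\pi-kc>0$.

Let $\eta=\sup_{p\in G}(T-t(p))\le c$. By~\eqref{eq:pair} the set $G$ has diameter at most $\eta$, and so $|G|\le\psi(\eta)\le1.04\,\eta$. Choose $q\in G$ with $|G|\le1.05\,(T-t(q))$. Take an agent that discovers $q$, and let $z$ be its position at time $T-1$. Since $T-1<3\le t(q)$, we have $\norm{z-q}\le t(q)-(T-1)$. Hence $\norm z\ge T-t(q)$, and
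\begin{equation}\label{eq:gain}
0<|G|\le1.05\,\norm z .
\end{equation}

Rotate the plane so that $z=-\norm z\,e(0)$. For $p=e(\theta)$ with $|\theta|<\pi/2$,
\[
\norm{p-z}\ge(p-z)\cdot p=1+\norm z\cos\theta>1 .
\]
Applying~\eqref{eq:cone} at time $T-1$ now gives $\norm{p-z}\le T-1-t(p)$. Therefore
\begin{equation}\label{eq:early}
t(e(\theta))\le1+c-\norm z\cos\theta\qquad\text{for }|\theta|<\pi/2 .
\end{equation}

Let agent $i$ discover $e(0)$. By~\eqref{eq:early} we have $e(0)\in D_i(c)$. By Observation~\ref{obs:direct} and~\eqref{eq:num}, the angles of $D_i(c)$ lie in an open interval $(-\alpha,w-\alpha)$. After a reflection we may assume that $0<\alpha\le w/2$. By~\eqref{eq:early} again, the point $e(-\alpha)$ belongs to some $D_j(c)$, and necessarily $j\ne i$.

The angles of $D_i(c)$ have absolute value at most $w-\alpha$. Those of $D_j(c)$ have absolute value at most $w+\alpha<\pi/2$. Thus~\eqref{eq:early} bounds the discovery times of all points of both sets, and Observation~\ref{obs:direct} gives
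\[
|D_i(c)|+|D_j(c)|\le2c-\norm z\big(\cos(w-\alpha)+\cos(w+\alpha)\big)=2c-2\norm z\cos w\cos\alpha\le2c-1.06\,\norm z .
\]
The circle is covered by $G$ and $D_1(c),\dots,D_k(c)$. Together with~\eqref{eq:gain} this yields
\[
2\pi\le kc-1.06\,\norm z+1.05\,\norm z<2\pi,
\]
a contradiction.
\end{proof}

\begin{corollary}
The algorithm of Theorem~\ref{thm:f2f-ub} is optimal for every $k\ge7$.
\end{corollary}

\subsection{Few wireless agents}

Consider a wireless algorithm with evacuation time at most $3+c$. For $0\le\sigma\le2$ define
\[
\delta(\sigma)=2\arccos(1-\sigma/2).
\]
This function is concave and satisfies $\delta(\sigma)\ge2\sqrt\sigma$. By~\eqref{eq:pair},
\begin{equation}\label{eq:diam}
U(c+\sigma)\text{ has angular diameter at most }\pi-\delta(\sigma).
\end{equation}
Such a set need not lie in a semicircle. We therefore use the following form of the isodiametric inequality on the circle.

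\begin{lemma}\label{lm:iso}
Let $U\subseteq C$ have angular diameter at most $\pi-\delta$, where $\delta>0$. Then either $U$ lies in an arc of length $\pi-\delta$, or $|U|\le\pi-3\delta$. In both cases $|U|\le\pi-\delta$.
\end{lemma}
\begin{proof}
We may take $U$ closed. If it lies in a closed semicircle, the first alternative holds. Otherwise the origin is in its convex hull. As $U$ contains no antipodal pair, the origin is then interior to a triangle with vertices in $U$. These vertices and their antipodes alternate around $C$ and cut it into six arcs. The sets $U$ and $-U$ are at angular distance at least $\delta$, so each of the six arcs contains an open arc of length $\delta$ that avoids both. Hence $2|U|+6\delta\le2\pi$.
\end{proof}

Call an agent \emph{active at $\sigma$} if it discovers a point at time $1+c+\sigma$. Since trajectories are $1$-Lipschitz, the measure discovered in a time interval is at most the integral of the number of active agents. Let $h=2-\sqrt3$, so that $\delta(h)=\pi/3$ and $\Gamma=4\pi/3-2h$.

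\begin{lemma}\label{lm:two}
Let $3\le k\le6$ and $0.6\le c<\Gamma/k$. In an algorithm with evacuation time at most $3+c$, at most two agents are active at any $\sigma\in(0,h]$.
\end{lemma}
\begin{proof}
Let $\sigma_1=0.009$. For $k=3,4,5,6$ the number $\Gamma/k+\sigma_1$ is less than $1.23$, $0.93$, $0.74$ and $0.618$ respectively. In each case this is less than $2\sin\frac\pi{2(k-1)}$, and so
\begin{equation}\label{eq:short}
(k-1)\,\psi(c+\sigma_1)<\pi .
\end{equation}
The measure discovered by time $1+c+\sigma_1$ is at most $\Gamma+6\sigma_1<3.707$, whereas $\pi+3\delta(\sigma_1)\ge\pi+6\sqrt{\sigma_1}>3.71$. By~\eqref{eq:diam} and Lemma~\ref{lm:iso}, the set $U(c+\sigma_1)$ lies in an arc of length $\pi-\delta(\sigma_1)$. In particular it misses a closed semicircle $H$.

\emph{The range $0<\sigma\le\sigma_1$.} For each $i$ choose a closed arc $I_i\supseteq D_i(c+\sigma_1)$ of length $\psi(c+\sigma_1)$. These arcs cover $H$, but by~\eqref{eq:short} no $k-1$ of them cover a semicircle. So every $I_i$ meets $H$, and their union is connected. It has length less than $2\pi$, and we identify it with a real interval $I$.

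Suppose that an agent is active at $\sigma$ and located at $p\in I$. By~\eqref{eq:diam} the antipode of $p$ has already been discovered. Hence $I$ contains $[p,p+\pi]$ or $[p-\pi,p]$. Among three active agents, two would satisfy the same alternative, by symmetry the first. Say they are $i$ and $j$, located at $p\le p'$. Both $I_i$ and $I_j$ have their left endpoint at or before $p'$, so one of the two is not needed to cover $[p',p'+\pi]$. This contradicts~\eqref{eq:short}.

\emph{The range $\sigma_1<\sigma\le h$.} Suppose that three agents are active at some $\sigma$ in this range, and let $\sigma_0$ be the infimum of all such $\sigma$. Fix one such $\sigma$ and put $s=c+\sigma<\sqrt3$. The set $U(s)$ misses $H$. By~\eqref{eq:diam} it therefore lies in a closed arc $A$ with
\[
|A|=\pi-\delta(\sigma)\ge2\pi/3>\psi(s).
\]
If agent $i$ is active, then $D_i(s)$ lies in an arc of length $\psi(s)$ that meets $A$. Hence $D_i(s)\setminus A$ lies in one of the two arcs of length $\psi(s)$ adjacent to $A$. Two of the three active agents have the same adjacent arc, which we call $B$.

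Every point outside $A\cup B$ was discovered either by time $1+c$ by one of the other $k-2$ agents, or during $(1+c,1+s]$. The points of the second kind have measure at most $2\sigma_0+k(\sigma-\sigma_0)$. Thus
\[
\pi+\delta(\sigma)\le\psi(c+\sigma)+(k-2)c+2\sigma_0+k(\sigma-\sigma_0).
\]
Taking $\sigma$ arbitrarily close to $\sigma_0$, we obtain $g(\sigma_0)\le0$, where
\[
g(\sigma)=\pi+\delta(\sigma)-\psi(c+\sigma)-(k-2)c-2\sigma .
\]
The function $g$ is concave, and $g(0)>0$ by~\eqref{eq:short}. Furthermore,
\[
g(h)=(\Gamma-kc)+\big(2c-\psi(c+h)\big)>0 .
\]
The second term is positive because $2\sin c>c+h$, which holds at $c=0.6$ and at $c=1.22$, and hence in between by concavity. So $g>0$ on $[0,h]$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:small-lb}
For $3\le k\le6$ we have $T_W(k)\ge3+\Gamma/k$.
\end{theorem}
\begin{proof}
Otherwise some algorithm has evacuation time at most $3+c$ with $0.6\le c<\Gamma/k$. By Lemma~\ref{lm:two}, the measure discovered by time $1+c+h$ is at most $kc+2h<4\pi/3$. But~\eqref{eq:diam} and Lemma~\ref{lm:iso} give $|U(c+h)|\le2\pi/3$.
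\end{proof}

\begin{corollary}
The algorithm of Theorem~\ref{thm:small-ub} is optimal for three, four and six agents.
\end{corollary}

\subsection{Many wireless agents}

For large groups we use Observation~\ref{obs:direct} in an averaged form. Points far from the unexplored set must have been discovered by agents that have stopped discovering, and an agent that stops early contributes little.

\begin{lemma}\label{lm:cover}
Consider any $k$ search trajectories and let $0<L\le1$. For $0\le s\le L$, let $m(s)$ be the measure of the points of $C$ at angular distance more than $2L$ from $U(s)$. Then
\[
k\ge\int_0^L\frac{m(s)}{s^2}\,\mathrm ds+\frac{m(L)}L .
\]
\end{lemma}
\begin{proof}
Let $s_i=\sup\{t(p)-1:p\in D_i(L)\}$, with $s_i=0$ if this set is empty. Then $|D_i(L)|\le s_i$. A point counted by $m(s)$ belongs to some $D_i(L)$. This set has angular diameter at most $2L$, so it misses $U(s)$, and therefore $s_i\le s$. It follows that $m(s)\le S(s)$, where $S(s)=\sum_{i:\,s_i\le s}s_i$. The function $S$ is non-decreasing, and $\int_0^\infty S(s)s^{-2}\,\mathrm ds$ equals the number of agents with $s_i>0$.
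\end{proof}

\begin{theorem}\label{thm:large-lb}
As $c\to0$, wireless evacuation in time $3+c$ requires at least $\pi/c+\pi/\sqrt c-O(c^{-2/5})$ agents.
\end{theorem}
\begin{proof}
Let $L=c^{4/5}$ and $s_0=c+5L^2$, so that $s_0<L$ for small $c$. For $s\in[s_0,L]$ we have $2\sqrt{s-c}>4L$. By~\eqref{eq:diam}, the $2L$-neighborhood of $U(s)$ has angular diameter at most $\pi-(2\sqrt{s-c}-4L)$. Lemma~\ref{lm:iso} then gives $m(s)\ge\pi+2\sqrt{s-c}-4L$. By Lemma~\ref{lm:cover},
\[
k\ge\frac{\pi-4L}{s_0}+\int_{s_0}^L\frac{2\sqrt{s-c}}{s^2}\,\mathrm ds .
\]
The first term is $\pi/c-O(L/c+L^2/c^2)$. The same integral taken over $[c,\infty)$ equals $\pi/\sqrt c$, and the two omitted ranges contribute $O(L^3/c^2)$ and $O(L^{-1/2})$. All these error terms are $O(c^{-2/5})$.
\end{proof}

The same lemma applies when only the queen has to evacuate. We start, as in~\cite{priority}, from the fact that the unexplored set must stay within her reach. The measure that this allows depends only on her distance from the center.

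\begin{theorem}\label{thm:queen}
We have $\liminf_{n\to\infty}n\,(T_P(n)-2)\ge4(\sqrt2-1)\pi$.
\end{theorem}
\begin{proof}
Suppose not. Then for infinitely many $n$ the queen evacuates in time at most $2+c$, where $c=\kappa/(n+1)$ and $0<\kappa<4(\sqrt2-1)\pi$ is fixed. Let $Q(s)$ be her position at time $1+s$. For $p\in U(s)$, inequality~\eqref{eq:reach} gives $1-Q(s)\cdot p\le\norm{p-Q(s)}\le1+c-s$. Thus
\begin{equation}\label{eq:cap}
U(s)\subseteq\{p\in C:\ Q(s)\cdot p\ge s-c\}.
\end{equation}
The right side is an arc, possibly empty or all of $C$. Since $U(0)=C$, we have $\norm{Q(0)}\le c$. We can therefore write $\norm{Q(c)}=(1-a)c$ with $a\in[-1,1]$.

Put $s=cx$. The speed limit gives $\norm{Q(s)}\ge c(x-a)$ for $x<1$, and $\norm{Q(s)}\le c(x-a)$ for $x>1$. In both cases the complement of the arc in~\eqref{eq:cap} has length at least
\[
\ell_a(x)=\begin{cases}2\arccos\dfrac{1-x}{x-a},&x>(1+a)/2,\\[1mm]0,&\text{otherwise.}\end{cases}
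\]
Fix $\Lambda>1$ and apply Lemma~\ref{lm:cover} with $L=\Lambda c$. For large $n$ we get
\[
\kappa=(n+1)c\ge\int_{1/\Lambda}^\Lambda\frac{\ell_a(x)-4\Lambda c}{x^2}\,\mathrm dx .
\]
Pass to a subsequence along which $a$ converges, and denote the limit again by $a$. For $x\ne1$ the value $\ell_a(x)$ is continuous in $a$. Letting first $n$ and then $\Lambda$ tend to infinity, we obtain $\kappa\ge\int_0^\infty\ell_a(x)x^{-2}\,\mathrm dx$.

Now $\ell_a(x)$ is the measure of the set of $\theta\in(-\pi,\pi)$ with $x>(1+a\cos\theta)/(1+\cos\theta)$. Exchanging the order of integration and substituting $v=\tan(\theta/2)$, we find
\[
\kappa\ge\int_{-\pi}^\pi\frac{1+\cos\theta}{1+a\cos\theta}\,\mathrm d\theta
=\int_{-\infty}^\infty\frac{4\,\mathrm dv}{(1+v^2)\big(1+a+(1-a)v^2\big)}
=\frac{4\pi}{1+a+\sqrt{1-a^2}},
\]
where the value is infinite for $a=-1$. Since $a+\sqrt{1-a^2}\le\sqrt2$, this is at least $4(\sqrt2-1)\pi$, a contradiction.
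\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 follows from Theorems~\ref{thm:f2f-ub} and~\ref{thm:f2f-lb}, and part 2 from Theorems~\ref{thm:small-ub} and~\ref{thm:small-lb}.

For part 3 let $N(c)=\pi/c+\pi/\sqrt c$ and $c_0=\pi/k+(\pi/k)^{3/2}$. Then $N(c_0)=k+O(1)$, and $N'(c)=-\Theta(k^2)$ on $[c_0/2,2c_0]$. Take a large constant $M$ and let $k$ be large. By Theorem~\ref{thm:large-ub}, $k$ agents suffice for $c=c_0+Mk^{-8/5}$. By Theorem~\ref{thm:large-lb}, they do not suffice for $c=c_0-Mk^{-8/5}$.

Part 4 combines Theorem~\ref{thm:queen} with Theorem~1 of~\cite{priority}, which states that $T_P(n)\le2+4(\sqrt2-1)\pi/n$ for $n\ge4$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the optimal time of evacuation from a disk for every group of at least seven F2F agents, and for three, four and six wireless agents. For large wireless groups we have found the next term of the expansion, and for priority evacuation the optimal constant. In each case the lower bound comes from restricting an agent's knowledge in terms of its position.

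Some cases are not settled. For F2F agents our proof does not cover $3\le k\le6$, because each agent then searches an arc too long for the estimates in~\eqref{eq:num}. Some restriction on $k$ is necessary, since $T_F(2)<3+\pi$, but we do not know the smallest $k\ge2$ for which $3+2\pi/k$ is optimal.

For wireless agents the exact value remains open for $k=5$, where our bounds differ by $0.0008$, and for $k\ge7$. With five agents the middle follower finishes almost opposite the point where the leaders meet, and Lemma~\ref{lm:retreat} does not apply to it. An exact answer may require a lower bound that accounts for the route of such a follower.

\end{document}
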